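\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\md}{\mathop{}\!\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\title{The adapted Wasserstein distance for Gaussian processes\\ and fractional SDEs, one increment at a time}
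\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Lim found a formula for the adapted 2-Wasserstein distance between Gaussian processes, and showed that the synchronous coupling is optimal for scalar fractional SDEs under a monotonicity condition.
We give short elementary proofs of both theorems.
We keep a bicausal coupling fixed, reduce to finitely many increments of the driving noises, and treat these increments one at a time.
The Gaussian formula then follows from the Cauchy--Schwarz inequality, and synchronous optimality from Hoeffding's rearrangement inequality.
The proofs use no It\^o calculus, no Hamilton--Jacobi--Bellman equation, and no stability theory for causal transport.
\end{abstract}

\tableofcontents

\section{Introduction}

Two stochastic processes can have nearly the same law and yet reveal their information at very different times.
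The adapted Wasserstein distance detects this difference by admitting only \emph{bicausal} couplings, under which neither process anticipates the other:
\[
\AW_2(X_1,X_2)^2=\inf_{\text{bicausal}}E\int_0^T|X_1(t)-X_2(t)|^2\md t .
\]
It is rarely known explicitly.
\citet{JL25} obtained two main results beyond the semimartingale setting.
The first, their Theorem~4.3, expresses the distance between Gaussian processes through their canonical representations.
The second, their Theorem~5.5, identifies an optimal coupling between fractional SDEs.
We reprove both in full, as Theorems~\ref{thm-gp} and~\ref{thm-fsde} below.

The starting point is their transfer principle.
If \(X_i\) has the same filtration as a noise with independent increments, then bicausality says that each increment of either noise is independent of the joint past.
To see how we use this, let \(\xi,\eta\in\bbR^n\) be the increment vectors of two Brownian motions coupled in this way.
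Then \(E[\xi_j\eta_l]=0\) for \(j\ne l\), so the expectation of a bilinear form in \((\xi,\eta)\) is bounded by applying Cauchy--Schwarz to each diagonal term.
Moreover, if \(f_1,f_2\) are bounded and non-decreasing in every coordinate, then
\begin{equation}\label{eq-idea}
E[f_1(\xi)f_2(\eta)]\le E[f_1(\xi)f_2(\xi)],
\end{equation}
as one sees by synchronizing the increments from the last to the first.

The passage to continuous time takes place inside the given coupling.
For Gaussian processes, we approximate the kernels by step functions.
For SDEs, we apply \eqref{eq-idea} to the \emph{conditional probabilities}
\[
f_1(\xi)=P(X_1(t)>u\mid\xi),\qquad f_2(\eta)=P(X_2(t)>v\mid\eta).
\]
They are monotone by a comparison of scalar ODEs, and they converge to indicators by L\'evy's zero--one law.
No scheme for the SDE and no moment estimate is needed.
For fractional Brownian drivers, the result reads as follows.

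\begin{thm}\label{thm-intro}
For \(i=1,2\), let \(X_i\) be the pathwise solution of \(\md X_i=b_i(X_i)\md t+\sigma_i(X_i)\md B_{H_i}\), where \(b_i,\sigma_i\) are Lipschitz and \(\sigma_i\) lies between two positive constants.
Suppose that, for each \(i\), either \(H_i\ge1/2\) or \(b_i/\sigma_i\) is non-decreasing.
Then \(\AW_2(X_1,X_2)\) is attained by using one Brownian motion in the Molchan--Golosov representations of both noises.
\end{thm}

\subsection{Related literature}

For continuous-time causal transport we refer to \citet{La18}.
The description of bicausal couplings through the driving noises appears in \citet{BKR25}, \citet{CL24} and \citet{JL25}.

In discrete time, the Gaussian formulas are due to \citet{GW25} and \citet{AHP24}.
In continuous time, \citet{JL25} use quadratic covariations and the Kunita--Watanabe inequality for one form of the formula, and a separate continuity argument for its operator form.
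Their proof is already short, so our gain here is modest.
One step-function approximation replaces both arguments, and it avoids a continuity property that can fail (Remark~\ref{rmk-cont}).

For It\^o SDEs, synchronous optimality was proved by \citet{BT19} using stochastic control, and by \citet{BKR25} using a monotone Euler scheme.
For fractional SDEs, \citet{JL25} verify a path-dependent HJB equation.
This requires a functional It\^o formula, estimates on two Fr\'echet derivatives of the value function, and a truncation of the drift.
We keep two ingredients of their proof: the Lamperti transform, and the variation-of-constants formula by which they determine a sign.

The closest work is the sequel \citet{JL26}.
It treats Brownian and fractional Brownian drivers, including \(H<1/2\), and allows time-dependent coefficients and submodular path costs, which we do not consider.
It shows that Wong--Zakai approximations are monotone in the Brownian increments and solves the resulting discrete transport problems.
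It then passes to the limit by a stability theorem for causal transport under vanishing time shifts, which rests on compactness, gluing and shadowing of causal couplings.
Thus the idea of exploiting monotonicity in the increments belongs to \citet{BKR25} and \citet{JL26}.
Our contribution is to apply it to conditional probabilities under a fixed coupling, which removes both the approximating equations and the stability theory.

Inequality \eqref{eq-idea} is a form of the optimality of the Knothe--Rosenblatt coupling \citep{Ru85,BBLZ17}.
We prove it from the inequality of \citet{Ho40} by the replacement method of \citet{Li22}.
The passage from quadrant probabilities to transport costs is also classical \citep{CSS76}.

\subsection{Outline}

Section~\ref{sec-pre} contains the definitions and the transfer principle.
Sections~\ref{sec-gp} and~\ref{sec-fsde} prove the two theorems and can be read independently.
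Section~\ref{sec-young} checks that the hypotheses and the notion of solution in \citet{JL25} are covered by ours.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}

Let \(\cH=L^2([0,T])\), with inner product \(\la\cdot,\cdot\ra\) and norm \(\|\cdot\|\).
Measures on \([0,T]\) are finite and atomless.
We write \(\cH_t\subseteq\cH\) and \(\cH_{\mu,t}\subseteq L^2(\mu)\) for the subspaces of functions vanishing on \((t,T]\).
The measure \(\sqrt{\mu_1\mu_2}\) has density \((\frac{\md\mu_1}{\md\nu}\frac{\md\mu_2}{\md\nu})^{1/2}\) with respect to \(\nu=\mu_1+\mu_2\).
A partition \(\bP\) consists of finitely many intervals \(I=(s,t]\) and has mesh \(|\bP|\).
We put \(M(I)=M(t)-M(s)\), and \(P_I\) denotes multiplication by \(\one_I\).
The completed natural filtration of a process \(X\) is \(\bF^X=(\cF^X_t)_{t\in[0,T]}\).

\subsection{Adapted Wasserstein distance}

A \emph{coupling} of \(X_1\) and \(X_2\) is a realization of both on one probability space.
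It is \emph{bicausal} if, for every \(t\), the \(\sigma\)-fields \(\cF_T^{X_1}\) and \(\cF_t^{X_2}\) are conditionally independent given \(\cF_t^{X_1}\), and the same holds with the indices exchanged.
\citet{JL25} use measures on \(\Omega\times\Omega\), for a Polish space \(\Omega\) carrying the processes.
This gives the same joint laws, since one can sample \(\omega_i\) given \(X_i\), conditionally independently for \(i=1,2\).

\begin{lem}[Transfer principle]\label{lem-transfer}
Suppose \(\bF^{X_i}=\bF^{M_i}\), where \(M_i\) starts at \(0\), has independent increments, and has at most countably many components.
A coupling is bicausal if and only if, for all \(t\) and \(i\),
\[
\cA_{i,t}:=\sigma(M_i(u)-M_i(t):u\ge t)\quad\text{is independent of}\quad\cG_t:=\cF_t^{M_1}\vee\cF_t^{M_2}.
\]
\end{lem}

\begin{proof}
Each of \(X_i,M_i\) is a measurable function of the other, so coupling the \(X_i\) is the same as coupling the \(M_i\).
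Since \(\cF_T^{M_i}=\cF_t^{M_i}\vee\cA_{i,t}\), bicausality says that \(P(A\mid\cG_t)=P(A\mid\cF_t^{M_i})\) for all \(A\in\cA_{i,t}\).
The right side equals \(P(A)\).
\end{proof}

\subsection{Canonical representations}

A \emph{Gaussian noise with variance measure} \(\mu\) is a centered Gaussian process \(M\) with independent increments, \(M(0)=0\) and \(E[M(I)^2]=\mu(I)\).
Its Wiener integral is an isometry from \(L^2(\mu;\cH)\) into \(L^2(\Omega;\cH)\).

Let \(X\) be a centered, mean-square continuous Gaussian process with covariance operator \(\Sigma\) on \(\cH\).
Assume it is purely nondeterministic, that is, the closed spans of \(\{X(s):s\le t\}\), \(t>0\), intersect in \(\{0\}\).
A representation \(X(t)=\int_0^tk(t,s)\md M(s)\) is \emph{canonical} if \(\bF^X=\bF^M\), and \(X\) has \emph{unit multiplicity} if it admits one; see \citet{HH93}.
We set \(k(t,s)=0\) for \(s>t\).
Then \(X=\int k(\cdot,s)\md M(s)\) in \(\cH\), and \(\tr\Sigma=E\|X\|^2=\int\|k(\cdot,s)\|^2\mu(\md s)\).

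A \emph{canonical causal factorization} \((K,\mu)\) of \(\Sigma\) is a Hilbert--Schmidt operator \(K:L^2(\mu)\to\cH\) such that \(KK^*=\Sigma\) and, for every \(t\), \(K^*\cH_t\) is a dense subspace of \(\cH_{\mu,t}\).
This is the definition of \citet{JL25} in adjoint form: the inclusion is their causality condition, and the density is their injectivity condition.

\begin{lem}\label{lem-fact}
If \((K,\mu)\) is a canonical causal factorization of \(\Sigma\), then \(X\) has a canonical representation whose kernel is that of \(K\) and whose noise has variance measure \(\mu\).
\end{lem}

\begin{proof}
Since \(E\la X,h\ra^2=\|K^*h\|_{L^2(\mu)}^2\), the map \(K^*h\mapsto\la X,h\ra\) extends to an isometry \(J\) on \(L^2(\mu)\).
It is the Wiener integral of the Gaussian noise \(M(t)=J\one_{[0,t]}\).
It maps \(\cH_{\mu,t}\) onto the closure of \(\{\la X,h\ra:h\in\cH_t\}\), which by mean-square continuity is the closed span of \(\{X(s):s\le t\}\).
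Hence \(\bF^M=\bF^X\), and the identity \(\la X,h\ra=\int K^*h\md M\) identifies the kernel.
\end{proof}

\section{Gaussian processes}\label{sec-gp}

In this section \(X_1,X_2\) are centered, mean-square continuous, purely nondeterministic Gaussian processes, with covariance operators \(\Sigma_1,\Sigma_2\).
Every coupling has cost \(\tr(\Sigma_1+\Sigma_2)-2E\la X_1,X_2\ra\), so the task is to maximize \(E\la X_1,X_2\ra\).

\subsection{Unit multiplicity}

\begin{thm}[{\citealp[Theorem 4.3]{JL25}}]\label{thm-gp}
Let \(X_i(t)=\int_0^tk_i(t,s)\md M_i(s)\) be canonical representations, where \(M_i\) has variance measure \(\mu_i\).
Then
\begin{equation}\label{eq-gp1}
\AW_2(X_1,X_2)^2=\sum_{i=1}^2\int_0^T\|k_i(\cdot,s)\|^2\mu_i(\md s)-2\int_0^T|\la k_1(\cdot,s),k_2(\cdot,s)\ra|\sqrt{\mu_1\mu_2}(\md s),
\end{equation}
and a jointly Gaussian coupling is optimal.
For any canonical causal factorizations \((K_i,\mu_i)\) of \(\Sigma_i\),
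\begin{equation}\label{eq-gp2}
\AW_2(X_1,X_2)^2=\tr(\Sigma_1+\Sigma_2)-2\lim_{|\bP|\to0}\sum_{I\in\bP}\|P_IK_1^*K_2P_I\|_{\HS}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{lem-fact} we may assume that \(K_i\) has kernel \(k_i\).
Put
\[
\nu=\mu_1+\mu_2,\qquad q_i=\sqrt{\frac{\md\mu_i}{\md\nu}},\qquad a_i(s)=q_i(s)k_i(\cdot,s),\qquad N_i(t)=\int_0^t\frac{\one_{\{q_i>0\}}}{q_i}\md M_i .
\]
Then \(a_i\in L^2(\nu;\cH)\), \(X_i=\int a_i\md N_i\), and the variance measure of \(N_i\) is at most \(\nu\).
Fix a bicausal coupling.
For \(f,g\in L^2(\nu;\cH)\), consider
\begin{gather*}
C(f,g)=E\Bigl\la\int f\md N_1,\int g\md N_2\Bigr\ra,\qquad D(f,g)=\int|\la f,g\ra|\md\nu,\\
S_\bP(f,g)=\sum_{I\in\bP}\Bigl(\int_I\int_I\la f(r),g(s)\ra^2\,\nu(\md r)\nu(\md s)\Bigr)^{1/2}.
\end{gather*}
At \((a_1,a_2)\) these are \(E\la X_1,X_2\ra\), the last integral in \eqref{eq-gp1}, and the sum in \eqref{eq-gp2}.
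Each is bilinear or a seminorm of a bilinear expression, and by Cauchy--Schwarz each is at most \(\|f\|_\nu\|g\|_\nu\) in absolute value, where \(\|\cdot\|_\nu\) is the norm of \(L^2(\nu;\cH)\).
So each \(Q\in\{C,D,S_\bP\}\) satisfies
\begin{equation}\label{eq-lip}
|Q(f,g)-Q(f',g')|\le\|f-f'\|_\nu\|g\|_\nu+\|f'\|_\nu\|g-g'\|_\nu .
\end{equation}

Suppose \(f,g\) take constant values \(f_I,g_I\) on each \(I\in\bP\).
By Lemma~\ref{lem-transfer}, \(E[N_1(I)N_2(I')]=0\) for \(I\neq I'\), because the later increment is centered and independent of the earlier one.
Therefore
\begin{equation}\label{eq-step}
C(f,g)=\sum_{I\in\bP}\la f_I,g_I\ra E[N_1(I)N_2(I)]\le\sum_{I\in\bP}|\la f_I,g_I\ra|\,\nu(I)=D(f,g)=S_\bP(f,g).
\end{equation}
Take for \(f,g\) the \(\nu\)-averages of \(a_1,a_2\) over the cells of \(\bP\), with value \(0\) on null cells.
They converge to \(a_1,a_2\) as \(|\bP|\to0\), since averaging is a contraction and continuous functions are dense.
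By \eqref{eq-lip} and \eqref{eq-step},
\[
E\la X_1,X_2\ra\le D(a_1,a_2)=\lim_{|\bP|\to0}S_\bP(a_1,a_2).
\]

For equality, take a Gaussian noise \(W\) with variance measure \(\nu\), and let \(\varepsilon(s)\in\{-1,1\}\) be the sign of \(\la a_1(s),a_2(s)\ra\), with \(\varepsilon(s)=1\) where this vanishes.
Set \(\md M_1=q_1\md W\) and \(\md M_2=\varepsilon q_2\md W\).
These noises have the right laws, and their increments after \(t\) are independent of \(\cF_t^W\), so the coupling is bicausal by Lemma~\ref{lem-transfer}.
It gives \(E\la X_1,X_2\ra=\int\varepsilon\la a_1,a_2\ra\md\nu=D(a_1,a_2)\).
\end{proof}

\begin{rmk}\label{rmk-cont}
The derivation of \eqref{eq-gp2} in \citet{JL25} uses uniform continuity of \((r,s)\mapsto\la k_1(\cdot,r),k_2(\cdot,s)\ra\), which can fail.
For instance, \(k_2(t,s)=\one_{\{s\le t\}}\) and \(k_1(t,s)=\varepsilon(s)\one_{\{s\le t\}}\) are canonical kernels of Brownian motion for every measurable \(\varepsilon\) with values in \(\{-1,1\}\).
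The proof above needs only square integrability.
\end{rmk}

\subsection{Higher multiplicity}

The same argument gives the extension to several noises.
Here a canonical representation is \(X_i(t)=\sum_{j=1}^{m_i}\int_0^tk_i^j(t,s)\md M_i^j(s)\) with \(m_i\le\infty\).
The \(M_i^j\), \(j\le m_i\), are independent Gaussian noises that together generate \(\bF^{X_i}\), and their variance measures satisfy \(\mu_i^1\gg\mu_i^2\gg\cdots\).

\begin{thm}[{\citealp[Theorem 4.10]{JL25}}]\label{thm-gp2}
With \(\tilde k_i^j(\cdot,s)=(\md\mu_i^j/\md\mu_i^1)^{1/2}(s)\,k_i^j(\cdot,s)\) and \(\|\cdot\|_{\tr}\) the trace norm,
\[
\AW_2(X_1,X_2)^2=\tr(\Sigma_1+\Sigma_2)-2\int_0^T\Bigl\|\bigl(\la\tilde k_1^j(\cdot,s),\tilde k_2^l(\cdot,s)\ra\bigr)_{j,l}\Bigr\|_{\tr}\sqrt{\mu_1^1\mu_2^1}(\md s).
\]
\end{thm}

\begin{proof}
Put \(\nu=\mu_1^1+\mu_2^1\), and define \(q_i^j,N_i^j\) componentwise as before.
Let \(a_i(s)\) be the Hilbert--Schmidt operator into \(\cH\) with columns \(q_i^j(s)k_i^j(\cdot,s)\).
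The integral in the statement is \(D(a_1,a_2)\), where now \(D(f,g)=\int\|f^*g\|_{\tr}\md\nu\).
Since \(\|f^*g\|_{\tr}\le\|f\|_{\HS}\|g\|_{\HS}\), both \(C\) and \(D\) still satisfy \eqref{eq-lip}.
It therefore suffices to prove \(C\le D\) for step functions with finitely many nonzero columns.
Terms from distinct cells vanish as before.
On a cell \(I\), a singular value decomposition \(f_I^*g_I=\sum_r\lambda_ru_rv_r^*\) gives
\[
E\la f_IN_1(I),g_IN_2(I)\ra=\sum_r\lambda_rE\bigl[(u_r\cdot N_1(I))(v_r\cdot N_2(I))\bigr]\le\nu(I)\|f_I^*g_I\|_{\tr}.
\]

For equality, let \(U(s)\) be the polar factor of \(A(s)=a_1(s)^*a_2(s)\).
It is the strong limit of \(A(A^*A+\delta)^{-1/2}\) as \(\delta\downarrow0\), hence a measurable contraction, and \(\tr(U^*A)=\|A\|_{\tr}\).
Let \(W',W_2\) have \(m_1,m_2\) components, all independent Gaussian noises with variance measure \(\nu\).
Set
\[
\md W_1=U\md W_2+(\mathrm{Id}-UU^*)^{1/2}\md W',\qquad\md M_i^j=q_i^j\md W_i^j .
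\]
Then \(W_1\) has the law of \(W'\), the coupling is bicausal by Lemma~\ref{lem-transfer}, and \(E\la X_1,X_2\ra=\int\tr(U^*A)\md\nu=D(a_1,a_2)\).
\end{proof}

\section{Fractional SDEs}\label{sec-fsde}

For \(i=1,2\), let \(B_i\) be a standard Brownian motion and consider
\begin{equation}\label{eq-sde}
\md X_i=b_i(X_i)\md t+\sigma_i(X_i)\md Z_i,\qquad X_i(0)=x_i,\qquad Z_i(t)=\int_0^tk_i(t,s)\md B_i(s).
\end{equation}

\begin{asmp}\label{asmp-reg}
The functions \(b_i,\sigma_i\) are locally Lipschitz, \(b_i\) grows at most linearly, and \(\sigma_i\) lies between two positive constants.
The noise \(Z_i\) has continuous paths, and \(\bF^{Z_i}=\bF^{B_i}\).
\end{asmp}

\begin{asmp}\label{asmp-mono}
For each \(i\), we have \(k_i\ge0\) and at least one of the following:
\begin{enumerate}[(i)]
\item \(b_i/\sigma_i\) is non-decreasing;
\item \(k_i(\cdot,s)\) is non-decreasing for every \(s\in(0,T]\).
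\end{enumerate}
\end{asmp}

We solve \eqref{eq-sde} pathwise by the Lamperti transform.
Put \(g_i(x)=\int_{x_i}^x\md y/\sigma_i(y)\) and \(\beta_i=(b_i/\sigma_i)\circ g_i^{-1}\).
The map \(g_i\) is increasing and bi-Lipschitz, so \(\beta_i\) is locally Lipschitz with linear growth.
For each continuous path \(z\), the equation
\begin{equation}\label{eq-ode}
y(t)=z(t)+\int_0^t\beta_i(y(s))\md s
\end{equation}
therefore has a unique solution \(y=\Psi_i(z)\), and \(\Psi_i\) is continuous and non-anticipative.
The solution of \eqref{eq-sde} is \(X_i=g_i^{-1}(\Psi_i(Z_i))\).
Under the hypotheses of \citet{JL25} this is the Young solution; see Section~\ref{sec-young}.
Since \eqref{eq-ode} also recovers \(z\) from \(y\),
\begin{equation}\label{eq-filt}
\bF^{X_i}=\bF^{Z_i}=\bF^{B_i}.
\end{equation}

\begin{thm}\label{thm-fsde}
Under Assumptions~\ref{asmp-reg} and~\ref{asmp-mono}, the synchronous coupling \(B_1=B_2\) is bicausal.
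It minimizes \(E|X_1(t)-X_2(t)|^p\) among bicausal couplings, for every \(t\in[0,T]\) and \(p\ge1\).
In particular, it attains \(\AW_2(X_1,X_2)\).
\end{thm}

\begin{rmk}
The Molchan--Golosov kernel is nonnegative and canonical for every \(H\in(0,1)\), and it is non-decreasing in \(t\) for \(H\ge1/2\); see \citet[Section 5.1]{Nu06}.
So Theorem~\ref{thm-intro} is a special case.
\end{rmk}

The proof uses two lemmas.
We call a Borel function \(f:\bbR^n\to[0,1]\) \emph{monotone} if it is non-decreasing in each coordinate.

\subsection{Synchronizing the increments}

\begin{lem}\label{lem-swap}
Let \((\cG_j)_{j=0}^n\) be a filtration.
For \(1\le j\le n\), let \(\xi_j,\eta_j\) be real \(\cG_j\)-measurable variables with the same law \(\gamma_j\), each independent of \(\cG_{j-1}\).
Then \(E[f_1(\xi)f_2(\eta)]\le E[f_1(\xi)f_2(\xi)]\) for all monotone \(f_1,f_2\).
\end{lem}

\begin{proof}
If \(n=1\), the sets \(\{f_1>u\}\) and \(\{f_2>v\}\) are upper sets of \(\bbR\), so one contains the other.
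Thus
\[
P(f_1(\xi)>u,\ f_2(\eta)>v)\le\min\{\gamma_1(f_1>u),\gamma_1(f_2>v)\}=\gamma_1(f_1>u,\ f_2>v),
\]
and we integrate over \((u,v)\in[0,1]^2\).

In general, let \(\zeta\) have law \(\gamma_1\otimes\dots\otimes\gamma_n\), which is the law of \(\xi\), and be independent of \(\cG_n\).
Put
\[
e_j=E\bigl[f_1(\xi_1,\dots,\xi_j,\zeta_{j+1},\dots,\zeta_n)\,f_2(\eta_1,\dots,\eta_j,\zeta_{j+1},\dots,\zeta_n)\bigr].
\]
Condition on \(\cG_{j-1}\) and \(\zeta_{j+1},\dots,\zeta_n\).
This freezes all coordinates but the \(j\)th, while each of \(\xi_j,\eta_j,\zeta_j\) still has law \(\gamma_j\).
The case \(n=1\) gives \(e_j\le e_{j-1}\).
Hence \(e_n\le e_0\), which is the claim.
\end{proof}

\subsection{Conditioning on the increments}

We consider one equation and drop the index \(i\).

\begin{lem}\label{lem-mono}
Let \(\xi_j=B(I_j)\) for a partition \(\{I_1,\dots,I_n\}\).
For every \(t\in[0,T]\) and \(u\in\bbR\), there is a monotone \(f\) with \(P(X(t)>u\mid\xi)=f(\xi)\).
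\end{lem}

\begin{proof}
Put
\[
\varphi_j(r)=\frac{E[Z(r)\xi_j]}{|I_j|}=\frac1{|I_j|}\int_{I_j}k(r,s)\md s .
\]
This function is nonnegative and vanishes at \(0\), and it is non-decreasing in case~(ii).
It is continuous, because a continuous Gaussian process is mean-square continuous.
The process \(R=Z-\sum_j\xi_j\varphi_j\) is jointly Gaussian with \(\xi\) and uncorrelated with it, hence independent of it.
So we may take
\[
f(x)=P\Bigl(\Psi\bigl(R+\textstyle\sum_jx_j\varphi_j\bigr)(t)>g(u)\Bigr).
\]

It remains to show that \(\Delta=\Psi(z+\varphi)-\Psi(z)\) is nonnegative whenever \(\varphi\) is a positive multiple of some \(\varphi_j\).
By \eqref{eq-ode}, \(\Delta(t)=\varphi(t)+\int_0^tc(s)\Delta(s)\md s\).
Here \(c\) is the difference quotient of \(\beta\) between the two solutions, set to \(0\) where they agree, and it is bounded because \(\beta\) is locally Lipschitz.
Solving this linear equation gives
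\[
\Delta(t)=\varphi(t)+\int_0^te^{\int_s^tc(r)\md r}c(s)\varphi(s)\md s .
\]
In case~(i) we have \(c\ge0\), so \(\Delta\ge0\).
In case~(ii), integration by parts gives \(\Delta(t)=\int_0^te^{\int_s^tc(r)\md r}\md\varphi(s)\ge0\).
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm-fsde}]
By \eqref{eq-filt} and Lemma~\ref{lem-transfer}, the synchronous coupling is bicausal.
Fix any bicausal coupling.
On the same probability space, let \(X_2^*\) solve the second equation with \(B_1\) in place of \(B_2\), so that \((X_1,X_2^*)\) is the synchronous coupling.

Fix \(t,u,v\), and let \(\xi,\eta\) be the increments of \(B_1,B_2\) over the dyadic partition of level \(m\).
Lemma~\ref{lem-mono} gives monotone \(f_1,f_2\) with
\[
f_1(\xi)=P(X_1(t)>u\mid\xi),\qquad f_2(\eta)=P(X_2(t)>v\mid\eta),\qquad f_2(\xi)=P(X_2^*(t)>v\mid\xi).
\]
The third identity holds because \((X_2^*,B_1)\) has the law of \((X_2,B_2)\).
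By Lemmas~\ref{lem-transfer} and~\ref{lem-swap},
\[
E[f_1(\xi)f_2(\eta)]\le E[f_1(\xi)f_2(\xi)].
\]
As \(m\to\infty\), the \(\sigma\)-fields \(\sigma(\xi)\) and \(\sigma(\eta)\) increase and generate \(\sigma(B_1)\) and \(\sigma(B_2)\).
By L\'evy's zero--one law, the three conditional probabilities converge almost surely to the indicators of their events.
Bounded convergence yields
\begin{equation}\label{eq-quadrant}
P(X_1(t)>u,\ X_2(t)>v)\le P(X_1(t)>u,\ X_2^*(t)>v).
\end{equation}

The marginals are fixed, so by \eqref{eq-quadrant} the synchronous coupling minimizes both \(P(X_1(t)>u,\,X_2(t)\le v)\) and \(P(X_2(t)>u,\,X_1(t)\le v)\), for all \(u,v\).
For \(p>1\),
\[
|x-y|^p=p(p-1)\iint_{v<u}\bigl(\one_{\{x>u,\,y\le v\}}+\one_{\{y>u,\,x\le v\}}\bigr)(u-v)^{p-2}\md u\md v,
\]
and \(|x-y|\) is the integral of the same two indicators along \(u=v\).
Tonelli's theorem now gives \(E|X_1(t)-X_2(t)|^p\ge E|X_1(t)-X_2^*(t)|^p\).
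For the last assertion, take \(p=2\) and integrate in \(t\).
\end{proof}

\section{The Young setting}\label{sec-young}

We check that Theorem~\ref{thm-fsde} contains Theorem~5.5 of \citet{JL25}.
Their hypotheses include Assumption~\ref{asmp-mono}, the identity \(\bF^{Z_i}=\bF^{B_i}\), and our two-sided bound on \(\sigma_i\).
They take \(b_i,\sigma_i\in C^2\) with bounded derivatives, which implies our remaining conditions on the coefficients.
Their kernels are differentiable in \(t\) and satisfy, for some \(\alpha=H-1/2\in(0,1/2)\),
\[
|k(t,s)|\le Cs^{-\alpha}(t-s)^{\alpha},\qquad|\partial_tk(t,s)|\le Cs^{-\alpha}(t-s)^{\alpha-1}\qquad(0<s<t).
\]
It remains to see that \(Z\) is continuous and that their Young solution is our \(X\).

Let \(0\le t'<t\le T\) and \(\delta=t-t'\).
For \(0<s<t\), the kernel bounds and the inequality \(1-x^\alpha\le1-x\) on \([0,1]\) give
\[
|k(t,s)-k(t',s)|\le Cs^{-\alpha}\bigl((t-s)^\alpha-(t'-s)_+^\alpha\bigr)\le Cs^{-\alpha}(t-s)^{\alpha-1}\min\{\delta,t-s\}.
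\]
Integrating the square over \(s<t/2\) and over \(s>t/2\), and using \(\delta\le t\), we obtain
\[
E|Z(t)-Z(t')|^2\le C\bigl(\delta^2t^{-1}+t^{-2\alpha}\delta^{1+2\alpha}\bigr)\le Ct^{1-2H}\delta^{2H}\le C\delta .
\]
Since \(Z\) is Gaussian, Kolmogorov's criterion gives a version that is continuous on \([0,T]\) and H\"older of every order below \(H\) on each \([\epsilon,T]\), \(\epsilon>0\).

The chain rule for Young integrals states that \(\md F(x)=F'(x)\md x\) when \(F\in C^2\) and \(x\) is H\"older of order greater than \(1/2\) \citep{Za98}.
Let \(X\) be continuous with \(X(0)=x_i\), and suppose that on each \([\epsilon,T]\) it is a Young solution of \eqref{eq-sde} with this regularity.
Taking \(F=g\) gives
\[
g(X(t))-g(X(\epsilon))=\int_\epsilon^t(b/\sigma)(X(s))\md s+Z(t)-Z(\epsilon).
\]
Letting \(\epsilon\downarrow0\) shows that \(g(X)=\Psi(Z)\).
Conversely, taking \(F=g^{-1}\), whose derivative is \(\sigma\circ g^{-1}\), shows that \(g^{-1}(\Psi(Z))\) is such a solution.
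Hence the two notions of solution coincide.

\end{document}
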